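\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\X}{\mathcal X}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\wind}{wind}

\title{Tilings by squares and Lagrangian Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dehn determined which rectangles can be tiled by squares. We study the same question for arbitrary polygons. We show that a polygon can be tiled by squares exactly when its coordinate vector lies in a rational plane that is isotropic and totally nonnegative in the sense of Chepuri, George and Speyer. We then prove that this condition can encode any Diophantine equation: deciding whether a polygon with algebraic vertices can be tiled by squares is equivalent to Hilbert's tenth problem over $\Q$. We also obtain a polygon that can be tiled by rectangles with side ratios in $\Q(\sqrt2)$, and by rectangles with side ratios in $\Q(\sqrt3)$, but not by squares.
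\end{abstract}

\section{Introduction}

The subject of this paper is the dissection of polygons into squares. Dehn~\cite{Dehn} proved that a rectangle can be cut into finitely many squares exactly when the ratio of its sides is rational, and Brooks, Smith, Stone and Tutte~\cite{BSST} related such dissections to electrical networks. We ask which other polygons can be cut into squares. Our tool is the description of electrical networks as the totally nonnegative points of a Lagrangian Grassmannian, due to Chepuri, George and Speyer~\cite{CGS}.

If a simple polygon is tiled by finitely many rectangles, then after a rotation all sides of the polygon and of the tiles are horizontal or vertical. So a \emph{polygon} $P$ will mean a closed region bounded by a simple curve with $n$ vertical and $n$ horizontal sides. We list its vertices counterclockwise as
\[ (a_1,b_n),\ (a_1,b_1),\ (a_2,b_1),\ (a_2,b_2),\ \dots,\ (a_n,b_n), \]
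and record them in the \emph{coordinate vector} $p=(a,b)=(a_1,b_1,\dots,a_n,b_n)\in\R^{2n}$. Indices are read modulo $n$. The $i$th vertical side has signed length $(\partial b)_i:=b_i-b_{i-1}$. We call $P$ a \emph{histogram} if $a_1<\dots<a_n$ and $b_i<b_n$ for $i<n$. A histogram is a row of rectangles hanging from a common segment.

For a field $F\subseteq\R$, say that $P$ is \emph{$F$-tileable} if it can be tiled by finitely many rectangles whose side ratios lie in $F$. Thus $P$ is $\Q$-tileable exactly when it can be tiled by squares.

\begin{example}\label{ex:run}
Start with a square of side $1+\sqrt2$. Let $P_+$ be obtained by attaching a unit square at a corner, and $P_-$ by cutting a unit square from that corner. These histograms have
\[ a=(0,\ 1,\ 1+\sqrt2),\qquad b=(-1-\sqrt2\mp1,\ -1-\sqrt2,\ 0). \]
They will be our running example.
\end{example}

Kenyon~\cite{Kenyon} treated hexagons such as these. The most general result known to us is due to Prasolov and Skopenkov~\cite{PS}. If the $a_i$ are distinct, then $P$ can be tiled by squares if and only if $\partial b=La$ for some rational matrix $L$ which is the response matrix of a planar electrical network. When the $a_i$ are linearly independent over $\Q$ there is at most one candidate for $L$, and it can be tested. This leaves two questions. What happens when two sides lie on the same line? And can the condition be tested when there are many candidates?

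\begin{example}\label{ex:Z}
For $t=1/\sqrt2$, the polygon $[0,1]^2\cup([1,2]\times[t,t+1])$ is a union of two squares. Here $a=(0,1,2,1)$ is rational and $(\partial b)_2=t$ is not, so no rational matrix $L$ satisfies $\partial b=La$.
\end{example}

To answer both questions we regard $p$ as a vector in the space studied in~\cite{CGS}. Define a skew form on $\R^{2n}$ by
\[ \omega\big((a,b),(a',b')\big)=a\cdot\partial b'-a'\cdot\partial b, \]
and let $D$ be the diagonal matrix that multiplies $a_i$ and $b_i$ by $(-1)^{i-1}$. Let $\X_n$ be the set of $(n+1)$-planes $W\subset\R^{2n}$ such that $W$ is isotropic for $\omega$ and $WD$ is \emph{totally nonnegative}, meaning that its Pl\"ucker coordinates can all be taken nonnegative. A plane is \emph{defined over $F$} if it has a basis in $F^{2n}$.

\begin{theorem}\label{thm:criterion}
A polygon is $F$-tileable if and only if its coordinate vector lies in a plane $W\in\X_n$ defined over $F$.
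\end{theorem}

Let $\cS_n$ be the space of real symmetric $n\times n$ matrices with row sums zero. Each $L\in\cS_n$ gives an isotropic $(n+1)$-plane
\[ W_L=\{(a,b):\partial b=La\}. \]
Planes of this form recover the criterion of~\cite{PS}. The other planes of $\X_n$ account for polygons like the one in Example~\ref{ex:Z}.

\begin{example}
A rational plane containing the coordinate vector of $P_\pm$ contains its rational part and its $\sqrt2$ part separately. The only rational isotropic $4$-plane that does so is $W_L$ with
\[ L=\begin{bmatrix}1\pm1&\mp1&-1\\ \mp1&\pm1&0\\ -1&0&1\end{bmatrix}. \]
For the upper sign this is the response matrix of two unit resistors. For the lower sign it has a positive off-diagonal entry, and $W_L\notin\X_3$. So $P_-$ cannot be tiled by squares.
\end{example}

In general, the isotropic planes containing a given isotropic subspace form a smaller Lagrangian Grassmannian. We will show that it can meet $\X_n$ in a set with arbitrary arithmetic.

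\begin{theorem}\label{thm:universal}
Let $K\subseteq\R$ be a field, and let $S$ be a compact set defined by finitely many inequalities $f\ge0$, where the $f$ are polynomials over $K$. There are an odd prime $N$ and a histogram $P$ with vertex coordinates in $K(2^{1/N})$ with the following property. For every field $F$ with $K\subseteq F\subseteq\R$ and $2^{1/N}\notin F$,
\[ P\text{ is $F$-tileable}\iff S\text{ has a point with coordinates in }F. \]
If $K$ is $\Q$ or $\Q(\pi)$, then $N$ and $P$ can be computed from the inequalities.
\end{theorem}

Hilbert's tenth problem over $\Q$ asks whether a given system of polynomial equations with rational coefficients has a rational solution. Our main result is the following.

\begin{theorem}\label{thm:main}
Deciding whether a polygon with real algebraic vertices can be tiled by squares is equivalent to Hilbert's tenth problem over $\Q$. More precisely, each instance of either problem can be converted algorithmically into an instance of the other with the same answer. This remains true if only histograms are allowed.
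\end{theorem}

Thus there is an effective extension of Dehn's theorem to all polygons if and only if there is an algorithm for finding out whether a variety has a rational point. We prove nothing about the latter question. The next two statements do not depend on it.

\begin{corollary}\label{cor:uncond}
\begin{enumerate}
\item There is a histogram that is $\Q(\sqrt2)$-tileable and $\Q(\sqrt3)$-tileable but cannot be tiled by squares.
\item No algorithm decides, given $N$ and a histogram with vertex coordinates in $\Q(\pi,2^{1/N})$, whether it is $\Q(\pi)$-tileable.
\end{enumerate}
\end{corollary}

\section{Background}

\subsection{Planar networks}

A \emph{planar network} is a finite graph drawn in a disc, with vertices $1,\dots,n$ in order on the boundary and a conductance $c_e>0$ on each edge. We assume that every component contains a boundary vertex. The Laplacian is $(\mathcal Lu)(v)=\sum_{e=vv'}c_e(u(v)-u(v'))$. The \emph{response matrix} $L\in\cS_n$ sends $a\in\R^n$ to the boundary values of $\mathcal Lu$, where $u=a$ on the boundary and $\mathcal Lu=0$ at the interior vertices. Its off-diagonal entries are nonpositive; our sign is opposite to that of~\cite{CGS}. We call $L\in\cS_n$ \emph{planar} if it is the response matrix of a planar network.

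\begin{theorem}[\cite{CIM,CGV}]\label{thm:CIM}
Every planar matrix is the response matrix of a critical network, whose conductances are obtained from the matrix by rational operations. In particular, a planar matrix with entries in $F$ is the response matrix of a planar network with conductances in $F$.
\end{theorem}

\subsection{The space $\X_n$}

A \emph{cactus} is a disc in which the boundary points $1,\dots,n$ are identified according to a noncrossing partition. A \emph{cactus network} is a network drawn in a cactus. It is a union of planar networks, glued at boundary vertices in a tree-like pattern.

A \emph{grove} is a spanning forest in which every component meets the boundary. Its weight is the product of its conductances. Lam~\cite{Lam} attaches to a cactus network $G$ a plane $X(G)\subset\R^{2n}$. Its Pl\"ucker coordinates are fixed linear combinations of the numbers $\Lambda_\sigma(G)$, where $\Lambda_\sigma(G)$ is the total weight of the groves that induce the partition $\sigma$ of the boundary points. The form $\omega$ is the form called $\Omega^D$ in~\cite{CGS}.

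\begin{theorem}[{\cite[Theorems 1.5, 1.6, 1.8 and Lemma 4.2]{CGS}}]\label{thm:CGS}
The planes $X(G)$ are exactly the planes $WD$ with $W\in\X_n$. If $G$ is a planar network with response matrix $L$, then $X(G)=W_LD$. A matrix $L\in\cS_n$ is planar if and only if $W_L\in\X_n$.
\end{theorem}

In particular the planar matrices form a closed subset of $\cS_n$. Let $\cO\subset\cS_n$ be the open set of matrices $L$ for which $W_LD$ is \emph{totally positive}, that is, totally nonnegative with no vanishing Pl\"ucker coordinate. We need two more facts.

\begin{itemize}
\item The set $\cO$ is nonempty. It consists of the response matrices of well-connected networks~\cite{Lam}; see also~\cite{BGK}.
\item A totally nonnegative plane is totally positive if its Pl\"ucker coordinates indexed by cyclic intervals are nonzero. Indeed, it then has the Grassmann necklace of the top positroid cell~\cite{Pos}.
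\end{itemize}

\subsection{Cauchy data}

Let $\Gamma$ be a graph with conductances, together with a map $\nu$ from $\{1,\dots,n\}$ to its vertices. For $t>0$, form $\Gamma_t$ by adding new vertices $1,\dots,n$ and joining $i$ to $\nu(i)$ by an edge of conductance $1/t$. We call these edges \emph{spikes}. We call $\Gamma$ \emph{admissible} if $\Gamma_t$ can be drawn as a planar network with the new vertices as its boundary. Cactus networks are admissible.

Let $W(\Gamma)$ be the space of vectors $(a,b)$ for which there is a function $u$ on the vertices of $\Gamma$ with
\begin{equation}\label{eq:cauchy}
u(\nu(i))=a_i\quad\text{for all }i,\qquad (\mathcal Lu)(v)=\sum_{\nu(i)=v}(\partial b)_i\quad\text{for all }v.
\end{equation}
The following is essentially \cite[Remark 3.6]{CGS}.

\begin{lemma}\label{lem:cauchy}
If $\Gamma$ is admissible, then $W(\Gamma)\in\X_n$. If $G$ is a cactus network, then $X(G)=W(G)D$.
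\end{lemma}

\begin{proof}
Let $L_t$ be the response matrix of $\Gamma_t$. By Ohm's law on the spikes, $W_{L_t}$ is the image of $W(\Gamma)$ under the invertible map $(a,b)\mapsto(a+t\,\partial b,b)$. So $W(\Gamma)$ has dimension $n+1$ and is the limit of $W_{L_t}$ as $t\to0$. The first claim follows because $\X_n$ is closed.

The groves of $G_t$ containing all $n$ spikes correspond to the groves of $G$, and every other grove has weight $O(t^{1-n})$. Hence $t^n\Lambda_\sigma(G_t)\to\Lambda_\sigma(G)$, and $X(G)=\lim X(G_t)=\lim W_{L_t}D=W(G)D$.
\end{proof}

\section{Proof of Theorem~\ref{thm:criterion}}

We use the correspondence of~\cite{BSST} between tiles and edges. A vector $p=(a,b)$ defines a closed path with horizontal and vertical steps. Its winding number about a generic point $(x,y)$ is
\[ \wind_p(x,y)=\sum_{i}[a_i>x]\,\big([b_i>y]-[b_{i-1}>y]\big), \]
where a bracket is $1$ if the statement in it holds and $0$ otherwise. If $p$ is the coordinate vector of $P$, then $\wind_p$ is the indicator function of $P$ almost everywhere.

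\begin{lemma}\label{lem:rect}
Let $\Gamma$ be admissible and $p\in W(\Gamma)$. There are rectangles $R_e$, indexed by the edges of $\Gamma$ and possibly reduced to points, such that the height of $R_e$ is $c_e$ times its width and $\wind_p$ is almost everywhere the sum of their indicator functions.
\end{lemma}

\begin{proof}
Draw $\Gamma_1$ with its boundary vertices counterclockwise. Take $u$ as in~\eqref{eq:cauchy} and extend it by $u(i)=a_i+(\partial b)_i$. Then $u$ is harmonic at the interior vertices of $\Gamma_1$. So there is a function $u^*$ on the faces such that, for each edge $e$ directed from $v$ to $v'$ with faces $f$ on its left and $f'$ on its right,
\[ u^*(f)-u^*(f')=c_e\,(u(v')-u(v)). \]
Across the $i$th spike, $u^*$ changes by $(\partial b)_i$. We may therefore assume that $u^*=b_i$ on the face along the boundary arc from $i$ to $i+1$.

Let $R_e$ have vertical sides at $u(v),u(v')$ and horizontal sides at $u^*(f),u^*(f')$. Fix a generic point $(x,y)$ and put $\phi=[u>x]$ and $\psi=[u^*>y]$. The product
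\[ (\phi(v')-\phi(v))(\psi(f)-\psi(f')) \]
equals $1$ if $(x,y)\in R_e$ and $0$ otherwise. Sum this over the edges of $\Gamma$ and collect the coefficient of each $\phi(v)$. The jumps of $\psi$ across all edges of $\Gamma_1$ at $v$ add up to zero. So this coefficient is the sum of $[b_i>y]-[b_{i-1}>y]$ over the spikes at $v$, and the total is $\wind_p(x,y)$.
\end{proof}

\begin{lemma}\label{lem:field}
If $W\in\X_n$ is defined over $F$, then $W=W(G)$ for a cactus network $G$ with conductances in $F$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:CGS} and Lemma~\ref{lem:cauchy}, $W=W(G)$ for some cactus network $G$. Let $\bar L$ be its response matrix on the set of distinct vertices $\nu(i)$. Given $\nu$, the plane $W$ and the matrix $\bar L$ determine each other through the linear equations~\eqref{eq:cauchy}, so $\bar L$ has entries in $F$.

Now $\bar L$ is the sum of the response matrices of the planar pieces of $G$, and two distinct boundary vertices lie in at most one common piece. Hence each piece has its response matrix over $F$. By Theorem~\ref{thm:CIM} we can replace each piece by one with conductances in $F$, without changing $\bar L$.
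\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Suppose that $p\in W$, where $W\in\X_n$ is defined over $F$. By Lemmas~\ref{lem:field} and~\ref{lem:rect}, the indicator function of $P$ is almost everywhere a sum of indicator functions of rectangles with side ratios in $F$. These rectangles tile $P$.

Conversely, take a tiling with side ratios in $F$. The union of the vertical sides of the tiles is a disjoint union of segments. Let these segments be the vertices of $\Gamma$, and let $\nu(i)$ be the one containing the $i$th vertical side of $P$. Each tile gives an edge joining the segments that contain its left and right sides, with conductance equal to its height divided by its width.

Draw each edge as the horizontal midline of its tile, and draw spikes from the vertical sides of $P$ out to the boundary of a slightly larger disc. Contracting the segments gives a planar drawing of $\Gamma_t$. Every vertex is joined to some $\nu(i)$, as one sees by moving left through the tiles. So $\Gamma$ is admissible, and $W(\Gamma)\in\X_n$ by Lemma~\ref{lem:cauchy}. This plane is defined over $F$ because the equations~\eqref{eq:cauchy} are.

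Finally, let $u(v)$ be the $x$-coordinate of the segment $v$. Then $(\mathcal Lu)(v)$ is the total height of the tiles on the left of $v$ minus the total height of those on its right. This is the sum of the signed lengths of the sides of $P$ contained in $v$. Thus $p\in W(\Gamma)$.
\end{proof}

\begin{corollary}\label{cor:distinct}
If the $a_i$ are distinct, then $P$ is $F$-tileable if and only if $\partial b=La$ for a planar matrix $L$ with entries in $F$.
\end{corollary}

\begin{proof}
If $p\in W(G)$ and the $a_i$ are distinct, then $\nu$ is injective. So the cactus network $G$ is a planar network, and $W(G)=W_L$ for its response matrix $L$.
\end{proof}

\section{The hypersurfaces bounding $\X_n$}\label{sec:facets}

From now on $n=2m+1$ with $m\ge2$. For each $i$ modulo $n$ put
\[ I(i)=\{i-m+1,\dots,i\},\qquad J(i)=\{i+1,\dots,i+m\}. \]
We write $L[I,J]$ for the submatrix with rows $I$ and columns $J$.

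\begin{lemma}\label{lem:delta}
There are signs, independent of $L$, such that the functions $\delta_i(L)=\pm\det L[I(i),J(i)]$ are nonnegative on planar matrices. A planar matrix lies in $\cO$ if and only if $\delta_i(L)>0$ for all $i$.
\end{lemma}

\begin{proof}
The functions $a_1,\dots,a_n,b_n$ are linear coordinates on $W_L$, and we use them to normalize the Pl\"ucker coordinates. Replacing $b_n$ by another $b_j$ is a change of coordinates of determinant $1$.

A cyclic interval of $n+1$ positions consists of $a_j,\dots,a_{j+m}$ together with either $b_j,\dots,b_{j+m}$ or $b_{j-1},\dots,b_{j+m-1}$. Replace these $b$'s by the first of them and their successive differences, which are entries of $La$. We see that the Pl\"ucker coordinate is $\pm\det L[I(j+m),J(j+m)]$ in the first case and $\pm\det L[J(j-1),I(j-1)]$ in the second. The signs do not depend on $L$. Since $L$ is symmetric, the lemma follows from Theorem~\ref{thm:CGS} and the criterion for total positivity recalled after it.
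\end{proof}

Let $E_i=(e_i-e_{i+1})(e_i-e_{i+1})^T\in\cS_n$. Adding a multiple of $E_j$ to $L$ leaves $L[I(i),J(i)]$ unchanged unless $j=i$, and then it changes only the entry $(i,i+1)$.

\begin{corollary}\label{cor:local}
Suppose that $L+\sum_i\tau_iE_i\in\cO$ for some real numbers $\tau_i$. If $\delta_i(L)\ge0$ whenever $\tau_i\ne0$, then $L$ is planar.
\end{corollary}

\begin{proof}
Put $L^t=L+t\sum\tau_iE_i$. Each $\delta_i(L^t)$ is an affine function of $t$, positive at $t=1$ and nonnegative at $t=0$. It is therefore positive on $(0,1]$. The set of $t\in(0,1]$ with $L^t\in\cO$ is nonempty and open. It is closed in $(0,1]$ by Lemma~\ref{lem:delta}, since a limit of planar matrices is planar. So it is all of $(0,1]$, and $L$ is a limit of planar matrices.
\end{proof}

We will want to control $r$ of the functions $\delta_i$ independently, so we space them far apart. Given $r\ge1$, put
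\[ d=r+3,\qquad \ell=(r+1)d,\qquad m=4\ell. \]
For $1\le k\le r$ let $I_k=I(kd)\setminus\{kd\}$ and $J_k=J(kd)\setminus\{kd+1\}$. The sets
\[ I^*=\{\ell-m+1,\dots,0\},\qquad J^*=\{\ell+1,\dots,m\} \]
have $3\ell$ elements each, and $I^*\subseteq I_k$ and $J^*\subseteq J_k$ for all $k$. The set $V$ of indices outside $I^*\cup J^*$ has $2\ell+1$ elements. The reflection $j\mapsto\ell+1-j$ exchanges $I^*$ with $J^*$, and $I_k$ with $J_{r+1-k}$.

Call $L\in\cS_n$ \emph{generic} if, for all pairwise disjoint nonempty index sets $A,A_1,\dots,A_s$ with $|A|\ge s$, the matrix $\big(\sum_{j\in A_t}L_{ij}\big)_{i\in A,\,t\le s}$ has rank $s$. The entries of this matrix are independent linear forms on $\cS_n$. So the generic matrices form a dense open set, and there is a generic rational matrix in $\cO$.

\begin{lemma}\label{lem:indep}
Let $L$ be generic, and let $Y\subseteq I^*$ with $|Y|<d$. For $1\le k\le r$, let $z_k\in\R^n$ be supported on $J(kd)$, with $Lz_k=0$ on $I_k\setminus Y$. If $\sum z_k$ is constant on $J^*$, then every $z_k$ is zero.
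\end{lemma}

\begin{proof}
The vector $z=\sum z_k$ vanishes on $I^*$. So it is a linear combination of the indicator vector of $J^*$ and the $2\ell+1$ vectors $e_j$ with $j\in V$. Also $Lz=0$ on $I^*\setminus Y$, which has at least $3\ell-d+1\ge2\ell+2$ elements. Genericity gives $z=0$.

Suppose that $k$ is minimal with $z_k\ne0$. The $z_j$ with $j>k$ vanish at $kd+1,\dots,kd+d$, so $z_k$ does too. Thus $z_k$ is supported on a set of $m-d$ indices. But $Lz_k$ vanishes on $I_k\setminus Y$, which is disjoint from that set and has at least $m-d$ elements. Genericity gives $z_k=0$, a contradiction.
\end{proof}

\section{Proofs of Theorems~\ref{thm:universal} and~\ref{thm:main}}

We first put the inequalities defining $S$ into the form that the minors $\delta_i$ will take. A \emph{test} is a quadruple $(s,\alpha,\beta,H)$ consisting of a scalar, two vectors in $\R^q$ and a $q\times q$ matrix. It defines a polynomial in the entries of a $q\times q$ matrix $X$:
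\begin{equation}\label{eq:test}
g(X)=\det\begin{bmatrix}\mathrm{Id}+HX&-\alpha\\ \beta^TX&s\end{bmatrix}
=\det(\mathrm{Id}+HX)\,\big(s+\beta^TX(\mathrm{Id}+HX)^{-1}\alpha\big).
\end{equation}
The second expression applies when $\mathrm{Id}+HX$ is invertible. Note that $g$ is linear in the pair $(s,\alpha)$.

\begin{lemma}\label{lem:tests}
Given $S$ as in Theorem~\ref{thm:universal}, there are a compact set $S'\subset\R^q$ and tests $(s_k,\alpha_k,\beta_k,H_k)$ for $1\le k\le r$, depending on a parameter $\eps$, with the following properties.
\begin{enumerate}
\item For each field $F\supseteq K$, the set $S'$ has an $F$-point if and only if $S$ does.
\item The $\beta_k$ are rational, do not depend on $\eps$, and span $\R^q$. The entries of $s_k,\alpha_k,H_k$ are polynomials in $\eps$ over $K$ with no constant term.
\item For each $\eps>0$, we have $g_k(X)\ge0$ for all $k$ if and only if $X=\diag(x)$ with $x\in S'$.
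\end{enumerate}
\end{lemma}

\begin{proof}
Introduce new variables for copies of variables and for the products needed to build the defining polynomials. This replaces $S$ by the graph $S'\subset\R^q$ of a polynomial map on $S$, and we may take $q\ge2$. The set $S'$ is defined by inequalities $s+\mu\cdot x\ge0$ over $K$ and by equations $x_ix_j=x_h$ with $i,j,h$ distinct.

For each $i\ne j$ use the two tests $(0,\pm\eps e_j,e_i,0)$. They give $g=\pm\eps X_{ij}$, and so force $X$ to be a diagonal matrix $\diag(x)$. For each linear inequality use $(\eps s,\eps\mu,\one,0)$, where $\one=(1,\dots,1)$. This gives $g=\eps(s+\mu\cdot x)$. For each equation $x_ix_j=x_h$ use the two tests
\[ \big(0,\ \pm(\eps e_j-\eps^2e_h),\ e_i+e_h,\ -\eps e_ie_j^T\big). \]
For diagonal $X$, the matrix $\mathrm{Id}+HX$ then has determinant $1$ and inverse $\mathrm{Id}+\eps x_je_ie_j^T$. Hence $g=\pm\eps^2(x_ix_j-x_h)$.
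\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Take the $r$ tests of Lemma~\ref{lem:tests}, and let $d,\ell,m,n$ be as in Section~\ref{sec:facets}. Vectors indexed by a subset of $\{1,\dots,n\}$ are extended by zero.

\medskip\noindent\emph{Step 1: a point on $r$ of the hypersurfaces.}
Choose a generic rational matrix $L_1\in\cO$. Order the rows and columns so that
\[ L_1[I(kd),J(kd)]=\begin{bmatrix}M_k&\kappa_k\\ \rho_k^T&\lambda_k\end{bmatrix},\qquad M_k=L_1[I_k,J_k]. \]
The matrix $M_k$ is invertible by genericity. Put $\tau_k=\rho_k^TM_k^{-1}\kappa_k-\lambda_k$ and
\[ L_*=L_1-\sum_k\tau_kE_{kd}. \]
In $L_*$ the entry $\lambda_k$ is replaced by $\rho_k^TM_k^{-1}\kappa_k$, so $\delta_{kd}(L_*)=0$ for all $k$. By Corollary~\ref{cor:local}, $L_*$ is planar.

\medskip\noindent\emph{Step 2: two independent families.}
Put $\xi_k=(M_k^T)^{-1}\rho_k$ and $\zeta_k=M_k^{-1}\kappa_k$. The vector $e_{kd}-\xi_k$ is supported on $I(kd)$, and its image under $L_1$ vanishes on $J_k$. The mirror image of Lemma~\ref{lem:indep}, with $Y=\emptyset$, shows that
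\begin{equation}\label{eq:fam1}
\one,\ \xi_1,\ \dots,\ \xi_r
\end{equation}
have linearly independent restrictions to $I^*$. Choose $Y\subset I^*$ with $|Y|=r+2=d-1$ on which they are still independent.

For fixed $k$, the vectors $e_{kd+1}-\zeta_k$ and $M_k^{-1}e_y$ for $y\in Y$ are linearly independent. They are supported on $J(kd)$, and their images under $L_1$ vanish on $I_k\setminus Y$. By Lemma~\ref{lem:indep}, the $rd+1$ vectors
\begin{equation}\label{eq:fam2}
\one,\qquad \zeta_k,\qquad M_k^{-1}e_y\qquad(1\le k\le r,\ y\in Y)
\end{equation}
have linearly independent restrictions to $J^*$.

Neither family spans, since $r+1<|Y|$ and $rd+1<|J^*|$. So we can choose a rational vector $a^*$ with $a^*_1<\dots<a^*_n$ such that adjoining $a^*$ keeps \eqref{eq:fam1} independent on $Y$ and \eqref{eq:fam2} independent on $J^*$. No row of $L_*$ is zero, so we may also require that no entry of $L_*a^*$ is zero.

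The off-diagonal entries of $L_*$ are nonpositive, and $(L_*)_{1n}=(L_1)_{1n}\ne0$. For $i<n$ it follows that
\[ \sum_{j\le i}(L_*a^*)_j=\sum_{j\le i<h}(L_*)_{jh}\,(a^*_h-a^*_j)<0. \]
Thus the pair $(L,a)=(L_*,a^*)$ satisfies the open conditions
\begin{equation}\label{eq:hist}
a_1<\dots<a_n,\qquad (La)_i\ne0\ \text{ for all }i,\qquad \sum_{j\le i}(La)_j<0\ \text{ for }i<n.
\end{equation}
These say that the vector $(a,b)$ with $\partial b=La$ and $b_n=0$ is the coordinate vector of a histogram.

\medskip\noindent\emph{Step 3: prescribing the minors.}
Let $\gamma_k=\pm\det M_k$, with the sign for which $\delta_{kd}(L_1)=\gamma_k(\lambda_k-\rho_k^TM_k^{-1}\kappa_k)$. By Step 2 there is a rational $q\times n$ matrix $B$, supported on the columns $Y$, with
\[ B\one=Ba^*=0,\qquad B\xi_k=\beta_k. \]
It has rank $q$, because the $\beta_k$ span. So the columns of $B^T$ are independent linear combinations of the $e_y$. By Step 2 again, there is a $q\times n$ matrix $C$, supported on the columns $J^*$, with
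\[ C\one=Ca^*=0,\qquad C\zeta_k=\alpha_k/\gamma_k,\qquad CM_k^{-1}B^T=H_k. \]
We take $C$ to be a fixed rational linear function of the $\alpha_k$ and $H_k$. Then $C\to0$ as $\eps\to0$. Put
\[ L_0=L_*-\sum_k(s_k/\gamma_k)E_{kd}. \]
For a symmetric $2q\times2q$ matrix $Z$ whose upper right $q\times q$ block is $X$, put
\[ L(Z)=L_0+\begin{bmatrix}B\\C\end{bmatrix}^TZ\begin{bmatrix}B\\C\end{bmatrix}\in\cS_n. \]
We claim that
\begin{equation}\label{eq:key}
\delta_{kd}(L(Z))=g_k(X)\qquad(1\le k\le r).
\end{equation}

Since $Y\subseteq I_k$ and $J^*\subseteq J_k$, the only part of $L(Z)-L_0$ that meets the rows $I(kd)$ and columns $J(kd)$ is $B^TXC$. So, dropping the subscript $k$, the submatrix in question is
\[ \begin{bmatrix}M+B^TXC&\kappa\\ \rho^T&\rho^TM^{-1}\kappa+s/\gamma\end{bmatrix}. \]
We have $\det(M+B^TXC)=\det M\det(\mathrm{Id}+HX)$. When this is nonzero,
\[ (M+B^TXC)^{-1}=M^{-1}-M^{-1}B^TX(\mathrm{Id}+HX)^{-1}CM^{-1}. \]
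Now $\rho^TM^{-1}B^T=\beta^T$ and $CM^{-1}\kappa=\alpha/\gamma$. So the Schur complement of the upper left block is
\[ \gamma^{-1}\big(s+\beta^TX(\mathrm{Id}+HX)^{-1}\alpha\big). \]
Comparing with~\eqref{eq:test} gives~\eqref{eq:key} for a dense set of $X$, and hence for all $X$.

\medskip\noindent\emph{Step 4: the polygon.}
For $x\in S'$ let $Z_x$ have off-diagonal blocks $\diag(x)$ and zero diagonal blocks. As $\eps\to0$ we have $L_0\to L_*$, and $L(Z_x)\to L_*$ uniformly on the compact set $S'$. Fix a rational $\eps>0$ so small that $(L_0,a^*)$ satisfies~\eqref{eq:hist} and
\begin{equation}\label{eq:small}
L(Z_x)+\sum_k\tau_kE_{kd}\in\cO\qquad\text{for all }x\in S'.
\end{equation}
The matrices $L_0$, $B$ and $C$ now have entries in $K$.

Let $U=\ker B\cap\ker C$, which contains $a^*$. Choose a prime $N>n$, put $\theta=2^{1/N}$, and choose $u_1,\dots,u_{N-1}\in K^n$ spanning $U$. Put
\[ a=a^*+\eta\sum_{j=1}^{N-1}\theta^ju_j\in U, \]
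with $\eta>0$ rational and so small that $(L_0,a)$ satisfies~\eqref{eq:hist}. Let $P$ be the histogram with this $a$, with $\partial b=L_0a$ and with $b_n=0$.

\medskip\noindent\emph{Step 5: the equivalence.}
Let $K\subseteq F\subseteq\R$ with $\theta\notin F$. Suppose that $x\in S'$ has coordinates in $F$. By~\eqref{eq:key} and Lemma~\ref{lem:tests} we have $\delta_{kd}(L(Z_x))\ge0$ for all $k$. So $L(Z_x)$ is planar, by~\eqref{eq:small} and Corollary~\ref{cor:local}. It has entries in $F$, and $L(Z_x)a=L_0a=\partial b$ because $a\in U$. By Corollary~\ref{cor:distinct}, $P$ is $F$-tileable.

Conversely, suppose that $P$ is $F$-tileable. Corollary~\ref{cor:distinct} gives a planar matrix $L$ over $F$ with $(L-L_0)a=0$. The polynomial $T^N-2$ has no root in $F$ and $N$ is prime, so it is irreducible over $F$. Hence $1,\theta,\dots,\theta^{N-1}$ are linearly independent over $F$, and $(L-L_0)u_j=0$ for all $j$.

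The symmetric bilinear form $L-L_0$ thus has $U$ in its kernel, so it is pulled back along the map $\left[\begin{smallmatrix}B\\C\end{smallmatrix}\right]$. That is, $L=L(Z)$ for some symmetric $Z$ over $F$. By Lemma~\ref{lem:delta} and~\eqref{eq:key}, the block $X$ of $Z$ satisfies $g_k(X)\ge0$ for all $k$. By Lemma~\ref{lem:tests}, its diagonal is an $F$-point of $S'$.

\medskip
Finally, in $\Q$ and in $\Q(\pi)$ the field operations and the order are computable. The objects $L_1$, $Y$, $a^*$, $\eps$ and $\eta$ are finite or rational data that we have shown to exist. The conditions imposed on them, including~\eqref{eq:small}, can be checked by Tarski's procedure~\cite{Tarski}. So they can be found by search, and the remaining steps are linear algebra.
\end{proof}

To apply this to arbitrary equations we need to make their solution sets compact.

\begin{lemma}\label{lem:compact}
From a system of polynomial equations over $K$ one can compute a compact set $S$ as in Theorem~\ref{thm:universal} with the following property. If $K\subseteq F\subseteq\R$ and $\sqrt2\notin F$, then the system has a solution in $F$ if and only if $S$ has an $F$-point.
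\end{lemma}

\begin{proof}
Homogenize the equations with a new variable $x_0$. Add the conditions $x_0^2+2v^2=1$ and $-1\le x_j\le1$ for all $j$. An $F$-point has $x_0\ne0$ because $\sqrt2\notin F$, so it gives the solution $(x_j/x_0)$.

Conversely, let $y$ be a solution over $F$. Rational points are dense on the ellipse $x_0^2+2v^2=1$, so we can choose one with $|x_0y_j|\le1$ for all $j$. Then put $x_j=x_0y_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:compact} and Theorem~\ref{thm:universal}, with $K=F=\Q$, convert a system of equations into a histogram with the same answer.

In the other direction, write the coordinate vector of a polygon as $p=\sum\theta_jp_j$, where the $\theta_j$ form a basis of a number field over $\Q$ and the $p_j$ are rational. A rational plane contains $p$ if and only if it contains every $p_j$. By Theorem~\ref{thm:criterion}, the polygon can be tiled by squares if and only if there are a rational $(n+1)\times2n$ matrix $A$ and rational row vectors $y_j$ such that:
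\begin{itemize}
\item the rows of $A$ are pairwise orthogonal for $\omega$;
\item $y_jA=p_j$ for all $j$;
\item the maximal minors of $AD$ are nonnegative and add up to $1$.
\end{itemize}
A rational number is nonnegative exactly when it is a sum of four rational squares. So these conditions form a system of polynomial equations over $\Q$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:uncond}]
For the first part, apply Theorem~\ref{thm:universal} with $K=\Q$ and $S=\{x:(x^2-2)(x^2-3)=0\}$. A quadratic field does not contain $2^{1/N}$.

For the second, Denef~\cite{Denef} proved that no algorithm decides whether a polynomial equation with coefficients in $\mathbb Z[T]$ has a solution in $\Q(T)$. The field $\Q(\pi)$ is isomorphic to $\Q(T)$ and contains no irrational algebraic number. So Lemma~\ref{lem:compact} and Theorem~\ref{thm:universal} apply with $K=F=\Q(\pi)$.
\end{proof}

\section{Comparison with other work}

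\subsection{Obstructions of Dehn's type}

The usual way to show that a polygon cannot be tiled by squares is to apply a $\Q$-linear map $f:\R\to\R$ to all of its coordinates. The vectors $f(p)$ form the smallest rational subspace containing $p$, and by Theorem~\ref{thm:criterion} this subspace must lie in a plane of $\X_n$. In particular it must be isotropic. Also, by Lemma~\ref{lem:rect}, each $f(p)$ must have nonnegative winding numbers, and hence nonnegative signed area. Arguments of this type go back to Dehn and are developed in~\cite{Kenyon}, and in~\cite{KK} for tilings in which negative squares are allowed.

The histogram in Corollary~\ref{cor:uncond}(1) passes all such tests. Its coordinate vector lies in a plane $W\in\X_n$ defined over $\Q(\sqrt2)$. Since $1,\theta,\dots,\theta^{N-1}$ are independent over that field, $W$ contains every $f(p)$. So the word ``rational'' in our criterion cannot be traded for a real condition of this kind.

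\subsection{Networks and universality}

For $F=\Q$, Corollary~\ref{cor:distinct} is the theorem of Prasolov and Skopenkov~\cite{PS}. Theorem~\ref{thm:criterion} extends it to all polygons by using the whole of $\X_n$. The Lagrangian description of electrical networks was also found in~\cite{BGKT}. The minors $\delta_i$ are of the kind used in~\cite{CIM} to recover a boundary edge, and relations between minors of $L$ and Pl\"ucker coordinates are studied in~\cite{BGK}.

Breaking a polynomial system into sums and products is the standard first step of universality theorems such as Mn\"ev's~\cite{Mnev}. Lemma~\ref{lem:compact} is a variant of a device of R.~M.~Robinson for passing to homogeneous equations; see~\cite{Smo}. What is new here is that the restrictions of many hypersurfaces $\delta_i=0$ to a smaller Lagrangian Grassmannian can be prescribed at once, while all the other positivity conditions remain under control.

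\subsection{Further questions}

Our construction leaves the following open.
\begin{enumerate}
\item The degree $N$ in Theorem~\ref{thm:universal} grows with the system of equations. Is tileability by squares decidable for polygons with vertices in a fixed number field, such as $\Q(\sqrt2)$?
\item What is the least number of sides of a polygon as in Corollary~\ref{cor:uncond}(1)?
\item Is there an analogue of Theorem~\ref{thm:criterion} for polygons with holes?
\end{enumerate}

\end{document}
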